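\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\D}{\mathsf{D}}
\newcommand{\Db}{\mathsf{D}^f_b}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\lotimes}{\otimes^{\mathrm L}}
\DeclareMathOperator{\level}{\mathsf{level}}
\DeclareMathOperator{\thick}{\mathsf{thick}}
\DeclareMathOperator{\RHom}{\mathsf{RHom}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ca}{ca}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\height}{ht}

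\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{chunk}[theorem]{}

\title[Openness of strong generation]{Openness of strong generation and a converse to Aoki's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a commutative Noetherian J-2 ring of finite Krull dimension. We prove that the primes at which a given complex strongly generates the bounded derived category form an open set, and that a complex is a strong generator if and only if its completion at each maximal ideal is a classical generator. An example shows that the J-2 hypothesis cannot be dropped. We also prove that a Noetherian ring is quasi-excellent of finite Krull dimension if and only if all its module-finite algebras have strongly generated derived categories. The main tool is a generic excellence theorem for formal schemes.
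\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a commutative Noetherian ring. An object $G$ of the bounded derived category $\Db(R)$ is a \emph{classical generator} if every object can be built from $G$ using sums, summands, suspensions and cones. It is a \emph{strong generator} if the number of cones can be bounded independently of the object. A basic problem is to decide which rings have such generators. For classical generators the answer is an openness condition. By work of Iyengar and Takahashi \cite{IT19}, all module-finite $R$-algebras have classical generators precisely when $R$ is J-2, that is, when every $R$-algebra of finite type has open regular locus.

Strong generators were constructed by Bondal and Van den Bergh \cite{BV} for smooth varieties, and then in increasing generality by Rouquier \cite{Rouquier}, Iyengar and Takahashi \cite{IT16}, and Neeman \cite{Neeman}. Aoki \cite{Aoki} proved that they exist over every quasi-excellent ring of finite Krull dimension. Dey, Lank, and Takahashi \cite{DLT} related their existence to the nonvanishing of cohomology annihilators, and their criterion also applies to some rings that are not quasi-excellent. These results leave open how far strong generation is from quasi-excellence, and whether it can be detected locally.

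The number of steps needed to build one object $X$ from $G$ is the level of $X$ with respect to $G$; see \ref{levels}. Letz \cite{Letz} proved that the set
\[
\{\p\in\Spec(R)\mid \level^{G_\p}_{R_\p}(X_\p)\leq n\}
\]
is open, and deduced that finiteness of the level is a local property. Dey, Liu, and Shaul \cite{DLS} extended this to compact objects in $R$-linear compactly generated triangulated categories. These open sets depend on $X$, whereas strong generation concerns all $X$ at once. Our main result provides the required uniformity.

\begin{theorem}\label{T1}
(See \ref{main}) Let $R$ be a J-2 ring of finite Krull dimension and $G\in\Db(R)$. The set
\[
\{\p\in\Spec(R)\mid G_\p \text{ is a strong generator of }\Db(R_\p)\}
\]
is open in $\Spec(R)$. Moreover, the following are equivalent.
\begin{enumerate}
\item $G$ is a strong generator of $\Db(R)$.
\item $G_\m$ is a strong generator of $\Db(R_\m)$ for each maximal ideal $\m$.
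\item $G\otimes_R\widehat{R_\m}$ is a classical generator of $\Db(\widehat{R_\m})$ for each maximal ideal $\m$.
\end{enumerate}
\end{theorem}

No bound is assumed in (2) or (3), and there is no hypothesis on the formal fibres. It follows that, over these rings, finiteness of the Rouquier dimension is an open and local property; see Corollary \ref{existence}. The same method determines the radical of the cohomology annihilator. It also shows that all quotients of $R$ have strong generators exactly when the formal fibres are regular, so geometric regularity is not needed in Aoki's theorem for rings; see Corollary \ref{annihilator}.

One might expect Theorem \ref{T1} to hold as soon as all quotients of $R$ have classical generators. It does not. Example \ref{counterexample} is a two-dimensional domain with this property, all of whose local rings are excellent, and which has no strong generator.

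Our second result is the converse to Aoki's theorem. It characterizes quasi-excellence by derived categories.

\begin{theorem}\label{T2}
(See \ref{converse}) A commutative Noetherian ring $R$ is quasi-excellent of finite Krull dimension if and only if $\Db(R')$ has a strong generator for each module-finite $R$-algebra $R'$.
\end{theorem}

The proof of Theorem \ref{T2} is short. Theorem \ref{T1} is harder, because Aoki's method needs Gabber's weak local uniformization, which is a theorem about quasi-excellent rings. We show that it can nevertheless be applied on a formal neighbourhood of a dense open part of each irreducible closed subset.

\begin{theorem}\label{T3}
(See \ref{generic excellence}) Let $\p$ be a prime ideal of a commutative Noetherian ring $R$ such that $R/\p$ is J-2. Then the local ring at $\p$ of the formal completion of $\Spec(R)$ along $V(\p)$ is quasi-excellent.
\end{theorem}

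For $R=\Z[x_1,\ldots,x_n]$ and $\p=(x_1,\ldots,x_n)$, this local ring consists of the rational power series whose denominators involve only finitely many primes. Such rings are close to the Weierstrass systems of Denef and Lipshitz \cite{DL}. The nearest earlier result is Gabber's theorem that quasi-excellence lifts along adic completions \cite{KS}, which applies when $R/\p$ is itself quasi-excellent. We reduce to the case where $R/\p$ is a principal ideal domain. Gabber's theorem then settles characteristic zero, and we give a separate argument in positive characteristic.

In Section \ref{notation}, we fix notation and state the results that we quote. In Section \ref{completion section}, we treat local rings and prove Theorem \ref{T2}. Section \ref{excellence section} contains the proof of Theorem \ref{T3}. In Section \ref{openness section}, we prove Theorem \ref{T1} and its corollaries, and construct the example.

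\section{Notation, terminology, and preliminaries}\label{notation}

Rings are commutative, and they are Noetherian except for some auxiliary polynomial rings and their quotients in Lemma \ref{presentation}. Complexes are graded homologically. The residue field at a prime $\p$ is denoted by $k(\p)$.

\begin{chunk}\label{levels}
\textbf{Levels and generators.} Let $\Db(R)$ be the full subcategory of the derived category $\D(R)$ of complexes with finitely generated total homology. For $G\in\Db(R)$, set $\thick^0(G)=\{0\}$, and let $\thick^1(G)$ consist of the summands of finite sums of suspensions of $G$. For $n\geq2$, let $\thick^n(G)$ consist of the summands of extensions of an object of $\thick^{n-1}(G)$ by one of $\thick^1(G)$. Following \cite{ABIM}, $\level^G_R(X)$ is the infimum of those $n$ with $X\in\thick^n(G)$. Set
\[
\tau_R(G)=\sup\{\level_R^G(X)\mid X\in\Db(R)\}.
\]
Thus $G$ is a classical generator if all levels are finite, and a strong generator if $\tau_R(G)<\infty$. In the latter case we also say that $R$ has a strong generator. If $R$ has a strong generator, then every classical generator is strong.
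\end{chunk}

\begin{chunk}\label{ghost}
\textbf{Ghost and coghost maps.} A morphism $\theta$ is \emph{$G$-ghost} if $\Hom(\Sigma^iG,\theta)=0$ for all $i$, and \emph{$G$-coghost} if $\Hom(\theta,\Sigma^iG)=0$ for all $i$. If $Z\in\thick^n(G)$, then a composition of $n$ $G$-ghost maps is $Z$-ghost, and likewise for coghost maps. We need two further facts.
\begin{enumerate}
\item If every composition of $n$ $G$-coghost maps in $\Db(R)$ ending at $X$ is zero, then $\level^G_R(X)\leq n$. This is due to Oppermann and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{OS}; see also \cite[Section 2]{Letz}.
\item If $B$ has global dimension $e<\infty$, then a composition of $e+1$ maps in $\D(B)$, each zero on homology, is zero \cite[Section 8]{Christensen}.
\end{enumerate}
\end{chunk}

\begin{chunk}\label{Letz}
\textbf{Levels under change of rings.} The following hold for $G,X\in\Db(R)$ by \cite[Sections 2 and 3]{Letz}; for (2) and (3), see also \cite[Section 3]{DLS}.
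\begin{enumerate}
\item If $R\to R'$ is faithfully flat, then $\level^G_R(X)=\level_{R'}^{G\otimes R'}(X\otimes_RR')$. Hence $\tau_R(G)\leq\tau_{R'}(G\otimes_RR')$.
\item For each $n$, the set of $\p$ with $\level_{R_\p}^{G_\p}(X_\p)\leq n$ is open.
\item $\level^G_R(X)=\sup_\p\level_{R_\p}^{G_\p}(X_\p)$.
\end{enumerate}
Since $\Db(R)\to\Db(R_\p)$ is essentially surjective, (3) gives $\tau_R(G)=\sup_\p\tau_{R_\p}(G_\p)$.
\end{chunk}

\begin{chunk}
\textbf{Cohomology annihilators.} Following \cite{IT16}, let $\ca^n(R)$ be the ideal of elements that annihilate $\Ext^n_R(M,N)$ for all finitely generated modules $M,N$. These ideals increase with $n$, and their union is $\ca(R)$. An element of $\ca^n(R)$ lies in $\ca^n$ of each localization. If $R\to R'$ is faithfully flat, then $\ca^n(R')\cap R\subseteq\ca^n(R)$.
\end{chunk}

\begin{chunk}\label{qe}
\textbf{J-2 and quasi-excellent rings.} The J-2 property passes to algebras essentially of finite type. A ring $R$ is J-2 if and only if, for each prime $\q$ and each finite purely inseparable extension $L$ of $k(\q)$, there is a module-finite $R$-algebra $D$ which is a domain with fraction field $L$, and a nonzero $f\in D$ with $D_f$ regular \cite[Tag 07PC]{Stacks}. A J-2 ring is \emph{quasi-excellent} if the fibres of $R_\m\to\widehat{R_\m}$ are geometrically regular for each maximal ideal $\m$.

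We will use the following criterion. \emph{Suppose that every domain $D$ that is a module-finite $R$-algebra contains an element $f\neq0$ such that $(\widehat{D_\n})_f$ is regular for all maximal ideals $\n$ of $D$. Then $R$ is quasi-excellent.} Indeed, $D_f$ is regular by faithful flatness, so $R$ is J-2. Each finite extension $L$ of $k(\q)$ is the fraction field of such a domain $D$, and $\widehat{R_\m}\otimes_RL$ is a finite product of the regular rings $\widehat{D_\n}\otimes_DL$. If $R$ contains $\mathbb Q$, all residue fields are perfect, and it suffices to consider the domains $D=R/\q$.
\end{chunk}

\begin{chunk}\label{deep}
\textbf{Desingularization, lifting, and descent.} A morphism of finite type is an \emph{$h$-cover} if it is refined by an open cover of a proper surjective scheme over the base.
\begin{enumerate}
\item (Popescu \cite[Tag 07GC]{Stacks}) A flat homomorphism with geometrically regular fibres is a filtered colimit of smooth ones. In particular, its module of differentials is flat.
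\item (Gabber \cite{KS}) If $R$ is $I$-adically complete and $R/I$ is quasi-excellent, then $R$ is quasi-excellent.
\item (Gabber \cite[Expos\'e VII, Th\'eor\`eme 1.1]{ILO}) If $R$ is a quasi-excellent domain, there is a regular $R$-algebra $B$ of finite type such that $\Spec(B)\to\Spec(R)$ is an $h$-cover.
\item (Bhatt and Scholze \cite[Lemma 11.20 and Proposition 11.25]{BS}) Let $\Spec(B)\to\Spec(R)$ be an $h$-cover, and let $I\to R\to B\to\Sigma I$ be an exact triangle in $\D(R)$. Then the derived tensor power $I^{\otimes m}\to R$ is zero for some $m$.
\item (Aoki \cite{Aoki}) The bounded derived category of coherent sheaves on a separated Noetherian quasi-excellent scheme of finite dimension has a strong generator.
\end{enumerate}
\end{chunk}

\begin{chunk}\label{topology}
\textbf{A topological criterion.} Let $\nu\colon\Spec(R)\to\mathbb N\cup\{\infty\}$ satisfy $\nu(\p)\leq\nu(\q)$ for $\p\subseteq\q$. Assume that, whenever $\nu(\p)<\infty$, the function $\nu$ is bounded on a nonempty open subset of $V(\p)$. Then the set where $\nu$ is finite is open, by \cite[Theorem 24.2]{Matsumura}. By Noetherian induction, $\nu$ is bounded on this set.
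\end{chunk}

\section{Strong generation and completion}\label{completion section}

In this section we characterize strong generators over arbitrary local rings and prove the converse to Aoki's theorem. For related results on ascent and descent along completions, see \cite{BHST}.

\begin{proposition}\label{local}
Let $(R,\m)$ be a local ring, $G\in\Db(R)$, and $\widehat G=G\otimes_R\widehat R$. Then $\tau_R(G)=\tau_{\widehat R}(\widehat G)$. In particular, $G$ is a strong generator of $\Db(R)$ if and only if $\widehat G$ is a classical generator of $\Db(\widehat R)$.
\end{proposition}

\begin{proof}
By \ref{Letz}(1), we may assume $n=\tau_R(G)<\infty$, and must show that each nonzero $X\in\Db(\widehat R)$ has level at most $n$. We use induction on the dimension of the support of $X$. If it is zero, then $X$ lies in $\Db(R)$ and $X\cong X\otimes_R\widehat R$, so the claim holds.

Otherwise, choose $x\in\m\widehat R$ such that $X_j=\Cone(x^j\colon X\to X)$ has support of smaller dimension for all $j\geq1$. Let $\theta\colon Y\to X$ be a composition of $n$ $\widehat G$-coghost maps in $\Db(\widehat R)$. By induction $X_j\in\thick^n(\widehat G)$, so $Y\to X\to X_j$ is zero. Hence $\theta\in x^j\Hom(Y,X)$ for all $j$. Krull's intersection theorem gives $\theta=0$, and \ref{ghost}(1) proves the claim.

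The last assertion follows because $\widehat R$ has a strong generator by \ref{deep}(5).
\end{proof}

The next lemma collects the links between generation and annihilation that we need. Arguments of this kind go back to \cite{IT16}; see also \cite{BHST,DLT}.

\begin{lemma}\label{ca lemma}
Let $R$ be a ring and $f\in R$.
\begin{enumerate}
\item If $G$ is a strong generator and $G_f$ is perfect over $R_f$, then $f\in\sqrt{\ca(R)}$.
\item If $f\in\sqrt{\ca(R)}$, then $R_f$ has finite global dimension, and $(\widehat{R_\p})_f$ is regular for each prime $\p$.
\item If $I_1\cdots I_s=0$ and each $R/I_j$ has a strong generator, then so does $R$.
\item If $f\in\sqrt{\ca(R)}$ and $R/(f)$ has a strong generator, then so does $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $P\to G$ be the inclusion of a sufficiently long brutal truncation of a degreewise finite free resolution. The map from $G$ to its cone vanishes after inverting $f$. So $f^b\cdot\mathrm{id}_G$ factors through $P$ for some $b$. We may assume that $P$ lives in degrees $0,\ldots,c$. For modules $M,N$, each map $\theta\colon M\to\Sigma^{c+1}N$ is $P$-ghost for degree reasons, and hence $f^b\theta$ is $G$-ghost. Put $n=\tau_R(G)$. Every class in $\Ext^{n(c+1)}_R$ is a Yoneda product of $n$ such maps $\theta$. Thus $f^{bn}\in\ca^{n(c+1)}(R)$.

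(2) We may assume $f\in\ca^n(R)$. The first assertion follows by localizing. Put $S=\widehat{R_\p}$. By Matlis duality over $R_\p$, the element $f$ annihilates $\Tor^S_n(M,N)$ when $M$ and $N$ have finite length. For finitely generated $S$-modules $M$ and $N$, the map
\[
\Tor_n^S(M,N)\longrightarrow\prod_j\Tor_n^S(M,N/\p^jN)
\]
is injective, since the boundaries in a complex of finitely generated $S$-modules are adically closed. Applying this in each variable, we see that $f$ annihilates $\Tor_n^S(M,N)$ for all finitely generated $M,N$. Hence $S_f$ is regular.

(3) Filter a bounded complex $X$ of finitely generated modules by the subcomplexes $I_1\cdots I_jX$. The $j$th quotient is a complex over $R/I_j$.

(4) By (3), we may replace $f$ by a power and assume $f\in\ca^{n+1}(R)$. Let $H$ be a strong generator over $R/(f)$, and put $t=\tau_{R/(f)}(H)$. A finitely generated module $M$ fits in an exact triangle $P\to M\xrightarrow{\epsilon}\Sigma^{n+1}N\to\Sigma P$, where $N$ is a syzygy and $P\in\thick^{n+1}(R)$. As $\epsilon\circ f=0$, the octahedral axiom shows that $\Sigma M$ is a summand of an extension of $\Sigma P$ by $\Cone(f\colon M\to M)$. Both homology modules of this cone are annihilated by $f$. Therefore $\level^{R\oplus H}_R(M)\leq 2t+n+1$. Finally, a bounded complex is an extension of two complexes with zero differential, formed by its cycles and its boundaries. So $\tau_R(R\oplus H)\leq2(2t+n+1)$.
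\end{proof}

\begin{theorem}\label{converse}
For a commutative Noetherian ring $R$, the following are equivalent.
\begin{enumerate}
\item $R$ is quasi-excellent and $\dim(R)<\infty$.
\item Every module-finite $R$-algebra has a strong generator.
\item $\ca(D)\neq0$ for every domain $D$ that is a module-finite $R$-algebra.
\end{enumerate}
If $R$ contains $\mathbb Q$, it suffices in (2) and (3) to consider the rings $R/\q$ with $\q$ prime.
\end{theorem}

\begin{proof}
The implication $(1)\Longrightarrow(2)$ is \ref{deep}(5).

$(2)\Longrightarrow(3)$. A strong generator of $\Db(D)$ becomes perfect after inverting some $f\neq0$. Apply Lemma \ref{ca lemma}(1).

$(3)\Longrightarrow(1)$. By Lemma \ref{ca lemma}(2) and \ref{qe}, $R$ is quasi-excellent. Let $\q$ be a minimal prime, $D=R/\q$, and $0\neq f\in\ca(D)$. Then $\dim(D_f)<\infty$. A chain of primes $0=\p_0\subsetneq\cdots\subsetneq\p_h$ in a Noetherian domain can be replaced by one of the same length with $f\notin\p_{h-1}$. Hence $\dim(D)\leq\dim(D_f)+1$, and so $\dim(R)<\infty$.

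The last assertion follows from the last sentence of \ref{qe}.
\end{proof}

\begin{remark}
Similarly, a separated Noetherian scheme $X$ is quasi-excellent of finite dimension if and only if $\D^b(\operatorname{coh}Y)$ has a strong generator for every finite $X$-scheme $Y$. One direction is \ref{deep}(5). For the other, a finite scheme over an affine open subset of $X$ is open in a finite $X$-scheme by Zariski's main theorem. Restriction to an open subscheme is essentially surjective on $\D^b(\operatorname{coh})$, so Theorem \ref{converse} applies.
\end{remark}

\section{Generic excellence of formal completions}\label{excellence section}

Throughout this section, $\p$ is a prime ideal of a ring $R$, and
\[
A=R/\p,\qquad K=k(\p),\qquad S=\widehat{R_\p}.
\]

\begin{chunk}\label{formal stalk}
For $g\in R\setminus\p$, let $R\{g\}$ be the $\p$-adic completion of $R_g$. The local ring in Theorem \ref{T3} is
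\[
\cO=\cO(R,\p)=\varinjlim_{g\notin\p}R\{g\}.
\]
The transition maps and the maps $R\{g\}\to S$ are flat, and $\cO/\p^n\cO=S/\p^nS$. An element of $\cO$ outside $\p\cO$ is a unit in some $R\{g\}$. Thus $\cO$ is local and $\cO\to S$ is faithfully flat. It follows that $\cO$ is Noetherian with completion $S$.

To \emph{shrink} $R$ means to replace $(R,\p)$ by $(R\{g\},\p R\{g\})$. This makes $R$ complete in the $\p$-adic topology, replaces $A$ by $A_g$, and changes neither $\cO$ nor $S$.
\end{chunk}

\begin{theorem}\label{generic excellence}
If $R/\p$ is J-2, then $\cO(R,\p)$ is quasi-excellent.
\end{theorem}

The proof comes at the end of the section. We first check that the rings $\cO(R,\p)$ are closed under the extensions occurring in \ref{qe}.

\begin{lemma}\label{finite extension}
Let $D$ be a domain that is a module-finite $\cO$-algebra. Then $D\cong\cO(R',\p')$ for a pair $(R',\p')$ such that $R'/\p'$ is module-finite over some $A_g$.
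\end{lemma}

\begin{proof}
After shrinking, $D=R'\otimes_R\cO$ for a module-finite $R$-algebra $R'$. Let $\p_1,\ldots,\p_s$ be the primes of $R'$ over $\p$. After further shrinking, $V(\p R')$ is the disjoint union of the $V(\p_i)$. Since $R'$ is $\p$-adically complete, it splits accordingly into $s$ factors, and each remains nonzero over $\cO$. Hence $s=1$. The $\p$-adic and $\p_1$-adic topologies on $R'$ agree, and every nonzero element of $R'/\p_1$ divides a nonzero element of $A$. Thus $\cO(R',\p_1)=\varinjlim R'\otimes_RR\{g\}=D$.
\end{proof}

We will descend ideals from $S$ to $\cO$ through their truncations. This device is familiar from the work of Rotthaus \cite{Rotthaus} on lifting quasi-excellence; see also \cite{KS}.

\begin{chunk}\label{truncation}
Let $M=R^r$ and let $\fc\subseteq S^r$ be a submodule. Call $\fc$ \emph{extended} if it is generated by elements of $\cO^r$. For $n\geq0$, set
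\[
\fc_n=\ker\bigl(M\to S^r/(\fc+\p^nS^r)\bigr),\qquad
T_n(\fc)=\fc_n/(\fc_{n+1}+\p^nM).
\]
Then $M/\fc_n$ embeds in its localization at $\p$, which is $S^r/(\fc+\p^nS^r)$. The module $T_n(\fc)$ is a torsion $A$-module. Shrinking $R$ replaces it by $T_n(\fc)_g$.
\end{chunk}

\begin{lemma}\label{extended}
The following hold.
\begin{enumerate}
\item If $R$ is $\p$-adically complete and $T_n(\fc)=0$ for all $n$, there is a submodule $C\subseteq M$ with $CS=\fc$ and $C+\p^nM=\fc_n$ for all $n$.
\item If $\fc$ is extended, then after shrinking $T_n(\fc)=0$ for all $n$.
\item Assume $A$ is regular. Suppose there is a finite set of primes of $A$ such that $T_n(\fc)_\q=0$ for all $n$ and all height one primes $\q$ outside this set. Then $\fc$ is extended.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The transition maps of the system $\fc_n/\p^nM$ are surjective. Its limit $C\subseteq M$ satisfies $C+\p^nM=\fc_n$. So $CS$ and $\fc$ agree modulo every power of $\p$, and are equal.

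(2) After shrinking, $\fc=CS$ for some $C\subseteq M$. By generic freeness, we may assume that $\gr_\p(M/C)$ is torsion-free over $A$. Then $M/(C+\p^nM)$ embeds in its localization at $\p$, so $\fc_n=C+\p^nM$ for all $n$.

(3) Let $N=\bigoplus N_n$ be the image of $\gr_\p(M)\to\gr_\p(S^r/\fc)$. By generic freeness, after shrinking all $N_n$ are projective over $A$. We may also assume that all $T_n(\fc)$ vanish at every height one prime. There are inclusions
\[
N_n\subseteq\fc_n/\fc_{n+1}\subseteq N_n\otimes_AK,
\]
and the cokernel of the first is $T_n(\fc)$. Since $A$ is normal, $N_n$ is the intersection of its localizations at primes of height at most one. Hence $T_n(\fc)=0$, and (1) applies.
\end{proof}

The next lemma says that certain content submodules, in the sense of Ohm and Rush \cite{OR}, are extended. For the use of content with the Frobenius map, compare \cite{HJ}.

\begin{chunk}\label{flat modules}
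Let $F$ be a flat $R$-module. Write $F\{g\}$ and $\widehat F$ for the $\p$-adic completions of $F_g$ and $F_\p$, and set $F^\dagger=\varinjlim F\{g\}$. We recall two standard facts. First, $F\{g\}$ is flat over $R\{g\}$, and its tensor product with any finitely generated $R\{g\}$-module is $\p$-adically separated. Second, $\widehat F$ is the completion of a free $S$-module, and any lift of a basis of $F\otimes_RK$ is a topological basis.

Consider the following condition on a torsion-free $A$-module $N$.
\begin{itemize}
\item[$(\ast)$] For each finite-dimensional subspace $V\subseteq N\otimes_AK$, there is a nonzero $g\in A$ such that $(V\cap N)_g$ is finitely generated over $A_g$.
\end{itemize}
This condition holds for finitely generated modules and is preserved by extensions.
\end{chunk}

\begin{lemma}\label{content}
Assume $A$ is a principal ideal domain. Let $F$ be a flat $R$-module such that $F/\p F$ satisfies $(\ast)$. Then every finite subset of $F^\dagger$ lies in the $\cO$-span of finitely many elements of $F^\dagger$ that form part of a topological basis of $\widehat F$.
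\end{lemma}

\begin{proof}
View the given elements as the components of $\omega\in M\otimes_RF^\dagger$, where $M=R^r$. Whenever we shrink $R$, we replace $F$ by $F\{g\}$. So we may assume that $R$ and $F$ are complete and $\omega\in M\otimes_RF$.

Let $\fc\subseteq S^r$ be generated by the coordinates of $\omega$ in a topological basis of $\widehat F$. Any submodule $\fc'\subseteq S^r$ with $\omega\in\fc'\otimes_S\widehat F$ contains $\fc$. Since $F$ is flat and $M/\fc_n$ embeds in $S^r/(\fc+\p^nS^r)$, we have
\begin{equation}\label{omega}
\omega\in\fc_n\otimes_RF\quad\text{for all }n.
\end{equation}
For $C\subseteq M$, let $\init(C)\subseteq\gr_\p(M)$ be its module of initial forms. Let $\Gamma$ be the kernel of $\gr_\p(M)\to\gr_\p(S^r/\fc)$. In degrees less than $n$, the module $\init(\fc_n)$ is contained in $\Gamma$. Choose $s$ such that $\Gamma$ is generated over $\gr_\p(R)$ in degrees less than $s$. This is unaffected by shrinking. We claim that after shrinking:
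\begin{enumerate}
\item[(a)] $\init(\fc_s)$ and $\Gamma$ agree in degrees less than $s$.
\item[(b)] If $\p^sM\subseteq C\subseteq M$ and $\omega\in C\otimes_RF$, then $\fc_s\subseteq C$.
\end{enumerate}
Statement (a) holds after tensoring with $K$, and it concerns finitely many finitely generated $A$-modules. For (b), only finitely many coordinates of $\omega$ are nonzero modulo $\p^s$. So after shrinking,
\[
\omega\equiv\sum_{i=1}^ta_i\otimes b_i\pmod{\p^s},\qquad \fc_s=\sum_iRa_i+\p^sM,
\]
where $a_i\in M$, and the $b_i\in F$ are linearly independent in $F\otimes_RK$. By $(\ast)$, we may assume that the injection $A^t\to F/\p F$ defined by the $b_i$ has torsion-free, hence flat, cokernel. Then $N^t\to N\otimes_RF$ is injective for each $A$-module $N$, and by d\'evissage for each $R/\p^s$-module $N$. Taking $N=M/C$ gives (b).

By \eqref{omega} and (b), $\fc_n+\p^sM=\fc_s$ for $n\geq s$. By (a) and the choice of $s$, it follows that $\init(\fc_n)\supseteq\Gamma$ for $n\geq s$, and hence for all $n$. Therefore the nested submodules $\fc_{n+1}+\p^nM$ and $\fc_n$ have the same initial forms. Both contain $\p^nM$, so they are equal. Thus $T_n(\fc)=0$ for all $n$. Let $C$ be as in Lemma \ref{extended}(1). Since $(M/C)\otimes_RF$ is separated, \eqref{omega} yields $\omega\in C\otimes_RF$.

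Write $\omega=\sum c_i\otimes e_i$, where the $c_i$ minimally generate $C\cO$ and $e_i\in F^\dagger$. The $c_i$ also minimally generate $\fc$. If the $e_i$ were dependent in $F\otimes_RK$, an invertible change of generators would give $e_1\in\p F^\dagger$. Then $\fc\subseteq\p Sc_1+\sum_{i>1}Sc_i$, contradicting Nakayama's lemma. So the $e_i$ are as required.
\end{proof}

The J-2 hypothesis enters through the following lemma. All modules of differentials below are taken over $\Z$, unless stated otherwise.

\begin{lemma}\label{star}
If $A$ is a regular J-2 domain of characteristic $\ell>0$, then $A^{1/\ell}$ and $\Omega_A$ satisfy $(\ast)$.
\end{lemma}

\begin{proof}
A finite-dimensional subspace $V\subseteq K^{1/\ell}$ lies in the fraction field of a module-finite extension domain $A'$ of $A$. Choose $0\neq g\in A$ with $A'_g$ regular. The elements of $V\cap A^{1/\ell}$ are integral over $A$, so they lie in $A'_g$. This proves the first assertion.

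The module $\Omega_A$ is flat by \ref{deep}(1). A finite-dimensional subspace of $\Omega_K$ lies in the span of linearly independent elements $du_1,\ldots,du_t$ with $u_i\in A$. Then $A'=A[Z_1,\ldots,Z_t]/(Z_i^\ell-u_i)$ is a domain, so $A'_g$ is regular for some $0\neq g\in A$. Put $N=\Omega_A/\sum A\,du_i$. The module $N\otimes_AA'_g$ is a direct summand of the flat module $\Omega_{A'_g}$. Hence $N_g$ is flat, and so $\sum A_g\,du_i$ is saturated in $(\Omega_A)_g$.
\end{proof}

We also need a substitute for Cohen's structure theorem.

\begin{lemma}\label{presentation}
Assume that $R$ is $\p$-adically complete, $A$ is a principal ideal domain of characteristic $\ell>0$, and $\p/\p^2$ is free over $A$. There is a surjection $Q\to R$ such that the preimage $\q$ of $\p$ is generated by a regular sequence $\ell,x_1,\ldots,x_m$, and $Q$ is Noetherian and $\q$-adically complete. In particular, $Q$ and $Q/(\ell)$ are regular.
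\end{lemma}

\begin{proof}
Map $P=\Z[X_a,Y_b\mid a\in A,\ b\in\p]$ onto $R$ by sending $X_a$ to a lift of $a$ and $Y_b$ to $b$. Let $I$ be the kernel, and let $J$ be the preimage of $\p$. We claim that $\gr_J(P)=\Sym_A(J/J^2)$, and that the sequence
\[
0\longrightarrow A\xrightarrow{\ 1\mapsto\ell\ }J/J^2\longrightarrow\Omega_P\otimes_PA
\]
is exact. Both statements hold for a surjection from a finitely generated polynomial ring over $\Z$ onto a smooth $\F_\ell$-algebra, and both pass to filtered colimits. By \ref{deep}(1), $A$ is a filtered colimit of smooth $\F_\ell$-algebras $A_\lambda$. The map $P\to A$ is the colimit of the maps $\Z[X_a,Y_b\mid a\in A_\lambda,\ b\in\p]\to A_\lambda$, so the claim follows.

Submodules of free $A$-modules are free. Hence $J/J^2$ is free, and it has a linear form $\rho$ with $\rho(\ell)=1$. Let $N$ and $E$ be the kernel and image of the map $J/J^2\to\p/\p^2\oplus A$ given by the projection and $\rho$. Both are free, $E$ has finite rank, and the class of $\ell$ is part of a basis of $E$.

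Lift a basis of $N$ to elements of $I$, and let $I'$ be the ideal they generate. Their initial forms are variables of the polynomial ring $\gr_J(P)$. So all relations among these forms are generated by Koszul relations, which lift to $P$. It follows that $I'\cap J^n=I'J^{n-1}$, and thus $\gr_J(P/I')=\Sym_A(E)$. Set $Q=\varprojlim P/(I'+J^n)$. This is a complete filtered ring with associated graded ring $\Sym_A(E)$. It is therefore Noetherian, and its filtration is given by the powers of an ideal generated by a regular sequence lifting a basis of $E$. Since $R$ is complete, $Q$ maps onto $R$.
\end{proof}

\begin{proposition}\label{positive characteristic}
If $A$ is a J-2 principal ideal domain of characteristic $\ell>0$, then the fibres of $\cO\to S$ are regular.
\end{proposition}

\begin{proof}
After shrinking, Lemma \ref{presentation} applies, and $\cO$ is a quotient of $\cO(Q,\q)$. So we may assume $R=Q$. Let $\fQ$ be a prime of $S$, and put $\fP=\fQ\cap\cO$ and $T=S_\fQ$. We must show that $T/\fP T$ is regular. If $\ell\in\fP$, replace $R$ by $R/(\ell)$. This leaves two cases:
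\begin{enumerate}
\item[(I)] $S\cong\Lambda[[x_1,\ldots,x_m]]$ for a Cohen ring $\Lambda$, and $\ell\notin\fQ$.
\item[(II)] $R$ has characteristic $\ell$ and $S\cong K[[x_1,\ldots,x_m]]$.
\end{enumerate}
In both cases, the Jacobian matrix of $\fQ$ with respect to the derivations of $S$ has rank $\height\fQ$ over $k(\fQ)$. In case (II), this is Nagata's theorem \cite[Theorem 30.10]{Matsumura}. In case (I), $S/\fQ$ is finite and generically separable over a power series ring over $\Lambda$ in $m-\height\fQ$ variables. Its module of continuous differentials over $\Lambda$ thus has rank at most $m-\height\fQ$, which gives the assertion.

The module $\Omega=\Omega_R$ is flat by \ref{deep}(1). Its reduction modulo $\p$ is an extension of $\Omega_A$ by a finitely generated module, so it satisfies $(\ast)$ by Lemma \ref{star}. By continuity, $d$ extends to $\cO\to\Omega^\dagger$ and to $S\to\widehat\Omega$. Every derivation of $S$ factors through the latter map.

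Let $f_1,\ldots,f_c\in\fP$ be a regular system of parameters of $\cO_\fP$. By Lemma \ref{content}, $df_j=\sum_ia_{ij}e_i$, where $a_{ij}\in\cO$ and the $e_i$ are part of a topological basis of $\widehat\Omega$. Let $r$ be the rank of $(a_{ij})$ over $k(\fP)$. It is also the rank over $k(\fQ)$. After a linear change of the $f_j$ that is invertible over $\cO_\fP$, we may assume that $df_1,\ldots,df_r$ are independent in $\widehat\Omega\otimes_Sk(\fQ)$, and that
\[
df_j\in\fP\,(\widehat\Omega\otimes_ST)\quad\text{for }j>r.
\]
Then $f_1,\ldots,f_r$ extends to a regular system of parameters $f_1,\ldots,f_r,z_1,\ldots,z_t$ of $T$. It suffices to prove $r=c$.

By the statement on Jacobian ranks, there are $T$-linear combinations $\partial_1,\ldots,\partial_t$ of derivations of $S$ with $\partial_iz_j=\delta_{ij}$, and with $\partial_if_j=0$ for $j\leq r$. They preserve $\fP T$. They also act on
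\[
\overline T=
\begin{cases}
T/(f_1,\ldots,f_r)&\text{in case (I)},\\
T/(f_1,\ldots,f_r,z_1^\ell,\ldots,z_t^\ell)&\text{in case (II)}.
\end{cases}
\]
On the associated graded ring of $\overline T$, they induce the partial derivatives in the $z_i$. In either case, a nonzero form of positive degree has a nonzero partial derivative. So no nonzero proper ideal of $\overline T$ is stable under the $\partial_i$, and $\fP\overline T=0$. In case (I), this gives $r=c$ by faithful flatness.

In case (II), suppose $r<c$. Since $\fP\overline T=0$, the element
\[
h=(f_1\cdots f_r)^{\ell-1}f_{r+1}
\]
lies in the Frobenius power $\fQ^{[\ell]}T$. Let $F$ be $R$, viewed as a module over itself through the Frobenius map. It is flat because $R$ is regular, and $F^\dagger$ and $\widehat F$ are $\cO$ and $S$ with their Frobenius module structures. As $\p$ is generated by a regular sequence, $F/\p F$ has a finite filtration with quotients $A^{1/\ell}$. Lemmas \ref{star} and \ref{content} give $h=\sum a_i^\ell e'_i$ with $a_i,e'_i\in\cO$, where the $e'_i$ are part of a topological basis of $\widehat F$. Applying the coordinate functions to $h\in\fQ(\widehat F\otimes_ST)$, we get $a_i\in\fQ T\cap\cO=\fP$. Hence $h\in\fP^{[\ell]}$. This is impossible, as $h$ is a monomial in a regular system of parameters of $\cO_\fP$ with all exponents less than $\ell$.
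\end{proof}

\begin{proof}[Proof of Theorem \ref{generic excellence}]
Let $\fc$ be either the nilradical of $S$ or the radical ideal defining the singular locus of $S$. We claim that $\fc$ is extended.

Assume first that $A$ is a principal ideal domain. If it has characteristic zero, then it is excellent, and $R\{1\}$ is quasi-excellent by \ref{deep}(2). So $\fc$ is generated by the corresponding ideal of $R\{1\}$. In positive characteristic, $\cO\to S$ has regular fibres by Proposition \ref{positive characteristic}. Radical ideals of $\cO$ therefore generate radical ideals of $S$. The singular locus of $S$ is the preimage of that of $\cO$, and the latter is closed because $\Spec(S)\to\Spec(\cO)$ is a quotient map. The claim follows in this case too.

In general, shrink $R$ so that $A$ is regular. Let $R'$ be the localization of $R[X]$ at the complement of the union of the ideals $\q R[X]$, where $\q\supseteq\p$ and $\height(\q/\p)\leq1$. Put $\p'=\p R'$ and $A'=R'/\p'$. Every ideal of $A[X]$ contains one polynomial whose coefficients include those of a finite generating set, namely a sum of the generators multiplied by widely spaced powers of $X$. It follows that the nonzero primes of $A'$ are exactly the ideals $\q A'$, for $\q$ of height one in $A$. If $a_0,\ldots,a_t$ generate $\q$, then $\sum a_iX^i$ generates $\q A'$, as one checks at each maximal ideal. Thus $A'$ is a principal ideal domain, and it is J-2.

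The ring $S'=\widehat{R'_{\p'}}$ is the completion of a localization of the excellent ring $S[X]$. So $S\to S'$ is flat with regular fibres, and $\fc S'$ is the ideal of $S'$ of the same kind as $\fc$. By the first case, $\fc S'$ is extended. By flatness, $R'/\fc_nR'$ has no associated prime other than $\p'$. Hence $(\fc S')_n=\fc_nR'$, and
\[
T_n(\fc S')=T_n(\fc)\otimes_AA'.
\]
By Lemma \ref{extended}(2), these modules are all supported in a single finite set of primes of $A'$. As $A_\q\to A'_{\q A'}$ is faithfully flat for each height one prime $\q$, Lemma \ref{extended}(3) proves the claim.

Suppose now that $\cO$ is a domain. The nilradical of $S$ is extended, so it is zero. The ideal of the singular locus of $S$ is then nonzero. Since it is extended, there is a nonzero $f\in\cO$ such that $S_f$ is regular. By Lemma \ref{finite extension}, this argument applies to every domain that is module-finite over the original ring $\cO$. The theorem follows from \ref{qe}.
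\end{proof}

\section{Openness of the strong generation locus}\label{openness section}

This section contains the proof of Theorem \ref{T1}; see Theorem \ref{main}. We keep the notation of \ref{formal stalk}. A statement about $R\{g\}$ holds \emph{eventually} if there is some $g_0\notin\p$ such that it holds for all multiples $g\notin\p$ of $g_0$.

The rings $R\{g\}$ need not be quasi-excellent. The next result shows that they nevertheless have strong generators. The idea of combining \ref{deep}(3) with \ref{deep}(4) is Aoki's \cite{Aoki}.

\begin{proposition}\label{formal generation}
If $\dim(R)<\infty$ and $R/\p$ is J-2, then eventually $R\{g\}$ has a strong generator.
\end{proposition}

\begin{proof}
We use induction on $\dim(\cO)$. Choose primes $\fP_1,\ldots,\fP_s$ of $\cO$ with product zero. After shrinking, they are generated by ideals $I_j\subseteq\p$ of $R$ with product zero. Since $\cO(R/I_j,\p/I_j)=\cO/\fP_j$, Lemma \ref{ca lemma}(3) allows us to assume that $\cO$ is a domain.

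By Theorem \ref{generic excellence} and \ref{deep}(3), after shrinking there is an $R$-algebra $B$ of finite type such that $B\otimes_R\cO$ is regular and defines an $h$-cover of $\Spec(\cO)$. Write $B$ as a quotient of $R[x_1,\ldots,x_c]$ with $c\geq1$, and put $B_{(g)}=B\otimes_RR\{g\}$. We claim that there is a nonzero $f\in\cO$ such that eventually:
\begin{enumerate}
\item[(a)] $\Spec(B_{(g)})\to\Spec(R\{g\})$ is an $h$-cover.
\item[(b)] $B_{(g)}$ is regular at every prime containing $\p B_{(g)}$.
\item[(c)] $f$ annihilates $\Tor_i^{R\{g\}}(B_{(g)},-)$ for all $i>c$.
\item[(d)] $R\{g\}/(f)$ has a strong generator.
\end{enumerate}

Statement (a) holds because proper surjections and finite open covers descend to a finite stage of a filtered colimit of rings.

For (b), the set of primes in $V(\p B)$ at which $B$ is regular is open in $V(\p B)$. Indeed, it is stable under generization. If it contains $\fQ$, then $\fQ$ is generated by a regular sequence in a neighbourhood, and $B/\fQ$ is regular on a nonempty open set because $A$ is J-2. So the set contains a nonempty open subset of $V(\fQ)$, and \cite[Theorem 24.2]{Matsumura} applies. By flat descent from $B\otimes_R\cO$, this open set contains all primes lying over $\p$. The image of its complement in $\Spec(A)$ is constructible and misses the generic point, so it lies in $V(g)$ for some $g\notin\p$. Now (b) follows, since $B$ and $B_{(g)}$ have the same completions at the primes in question.

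For (c), let $Z$ be a finitely generated $c$th syzygy of $B$ over $R[x_1,\ldots,x_c]$. By Hilbert's syzygy theorem, it becomes projective after tensoring with the fraction field of $\cO$. So there is a nonzero $f\in\cO$ such that multiplication by $f$ on $Z\otimes_R\cO$ factors through a finite free $\cO[x_1,\ldots,x_c]$-module. Eventually such a factorization exists for $Z\otimes_RR\{g\}$. As $R\to R\{g\}$ is flat, dimension shifting gives (c).

Statement (d) is trivial if $f$ is a unit of $\cO$. Otherwise it holds by induction.

Fix $g$ satisfying (a)--(d), and write $R$ and $B$ for $R\{g\}$ and $B_{(g)}$. Set $B'=(1+\p B)^{-1}B$. By (b), $B'$ is regular. It has finite Krull dimension, and hence finite global dimension $e$. Let $I$ and $I'$ be the fibres in $\D(R)$ of $R\to B$ and $R\to B'$. By (a) and \ref{deep}(4), the map $I^{\otimes m}\to R$ is zero for some $m$. The cone $C$ of $I^{\otimes m}\to I'^{\otimes m}$ satisfies $C\lotimes_RA=0$, since $B\lotimes_RA\cong B'\lotimes_RA$. Thus $\RHom_R(C,R/\p^j)=0$ for all $j$. As $R$ is complete, $\RHom_R(C,R)=0$. The map $I'^{\otimes m}\to R$ factors through $C$, so it is zero.

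A morphism $X\to Y$ that vanishes after applying $B'\lotimes_R-$ factors through $I'\lotimes_RY\to Y$. A composition of $m$ such morphisms ending at $Y$ factors through $I'^{\otimes m}\lotimes_RY\to Y$, and is therefore zero.

Let $\theta\colon M\to\Sigma^{c+1}N$ be a morphism, where $M$ and $N$ are modules. On homology, $B'\lotimes_R\theta$ induces maps
\[
\Tor_i^R(B',M)\longrightarrow\Tor^R_{i-c-1}(B',N).
\]
The target vanishes for $i\leq c$, and $f$ annihilates the source for $i>c$. So $B'\lotimes_Rf\theta$ is zero on homology. By \ref{ghost}(2) and the preceding paragraph, any Yoneda product of $n=m(e+1)$ maps of the form $f\theta$ is zero. Hence $f^n\in\ca^{n(c+1)}(R)$. Now apply (d) and Lemma \ref{ca lemma}(4).
\end{proof}

\begin{theorem}\label{main}
Let $R$ be a J-2 ring of finite Krull dimension and $G\in\Db(R)$. The set
\[
U=\{\p\in\Spec(R)\mid G_\p \text{ is a strong generator of }\Db(R_\p)\}
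\]
is open, and $\tau_{R_\p}(G_\p)$ is bounded on $U$. The following are equivalent.
\begin{enumerate}
\item $G$ is a strong generator of $\Db(R)$.
\item $G_\m$ is a strong generator of $\Db(R_\m)$ for each maximal ideal $\m$.
\item $G\otimes_R\widehat{R_\m}$ is a classical generator of $\Db(\widehat{R_\m})$ for each maximal ideal $\m$.
\end{enumerate}
\end{theorem}

\begin{proof}
We apply \ref{topology} to $\nu(\p)=\tau_{R_\p}(G_\p)$, which is monotone by \ref{Letz}. Let $\p\in U$. By Proposition \ref{formal generation}, some $R'=R\{g\}$ has a strong generator $H$. Put $G'=G\otimes_RR'$. For $\q\in V(\p)$ with $g\notin\q$, write $\q'=\q R'$. This identifies $V(\p)\cap D(g)$ with $V(\p')$.

The completion of $R'_{\p'}$ is $S=\widehat{R_\p}$, and $G\otimes_RS$ generates $\Db(S)$ by Proposition \ref{local}. By \ref{Letz}(1), the level $n$ of $H_{\p'}$ with respect to $G'_{\p'}$ is finite. By \ref{Letz}(2), the level of $H_{\q'}$ with respect to $G'_{\q'}$ is at most $n$ for all $\q$ in a nonempty open subset of $V(\p)$. For such $\q$, the map $R_\q\to R'_{\q'}$ is faithfully flat, and so
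\[
\nu(\q)\leq\tau_{R'_{\q'}}(G'_{\q'})\leq n\cdot\tau_{R'}(H).
\]
This proves the first assertion.

If (2) holds, then $U=\Spec(R)$, and $\tau_R(G)=\sup_\p\nu(\p)$ is finite. The implication $(1)\Longrightarrow(2)$ is by \ref{Letz}, and $(2)\iff(3)$ is Proposition \ref{local}.
\end{proof}

\begin{corollary}\label{existence}
Let $R$ be a J-2 ring of finite Krull dimension. The set of primes $\p$ such that $R_\p$ has a strong generator is open. Moreover, $R$ has a strong generator if and only if $R_\m$ has one for each maximal ideal $\m$.
\end{corollary}

\begin{proof}
The set is the union, over all $G\in\Db(R)$, of the open sets in Theorem \ref{main}. If it contains all maximal ideals, then finitely many of these open sets cover $\Spec(R)$. The direct sum of the corresponding objects is a strong generator by Theorem \ref{main}. The converse follows by localizing.
\end{proof}

\begin{corollary}\label{annihilator}
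Let $R$ be a J-2 ring of finite Krull dimension.
\begin{enumerate}
\item An element $f$ lies in $\sqrt{\ca(R)}$ if and only if $(\widehat{R_\m})_f$ is regular for each maximal ideal $\m$.
\item Every quotient of $R$ has a strong generator if and only if the fibres of $R_\m\to\widehat{R_\m}$ are regular for each maximal ideal $\m$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Necessity is Lemma \ref{ca lemma}(2). For sufficiency, let $\nu(\p)$ be the infimum of those $n$ with $f^n\in\ca^n(R_\p)$. It is enough to show that $\nu$ is bounded. By \ref{deep}(5) and Lemma \ref{ca lemma}(1), $f\in\sqrt{\ca(\widehat{R_\m})}$ for each $\m$. So $\nu$ is finite everywhere.

Fix $\p$, and take $R'$, $\p'$ and $H$ as in the proof of Theorem \ref{main}. By Lemma \ref{ca lemma}(2), $S_f$ is regular, and hence so is $(R'_{\p'})_f$. Thus $H_{fh}$ is perfect for some $h\in R'\setminus\p'$. Lemma \ref{ca lemma}(1) gives $fh\in\sqrt{\ca(R')}$. By faithfully flat descent, $\nu$ is bounded on a nonempty open subset of $V(\p)$. Now apply \ref{topology}.

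(2) Let $D=R/\q$ with $\q$ prime. If $D$ has a strong generator, then its generic formal fibres are regular by parts (1) and (2) of Lemma \ref{ca lemma}. This proves necessity. Conversely, assume the formal fibres are regular, and choose $0\neq f\in D$ with $D_f$ regular. Then each $(\widehat{D_\m})_f$ is regular, so $f\in\sqrt{\ca(D)}$ by (1). Noetherian induction, using parts (3) and (4) of Lemma \ref{ca lemma}, completes the proof.
\end{proof}

\begin{remark}
Every one-dimensional local ring is J-2, excellent or not. The results above therefore apply to all algebras essentially of finite type over such a ring. The open set in Corollary \ref{existence} can be proper. For a one-dimensional local domain with nonreduced completion, it consists of the generic point alone, by Lemma \ref{ca lemma}.
\end{remark}

We end by showing that strong generation is not a local property in general, even in finite Krull dimension. The base ring is built in the manner of the classical examples of non-open loci; compare \cite{Hochster}.

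\begin{example}\label{counterexample}
There is a two-dimensional domain $R$ with the following properties.
\begin{enumerate}
\item Each $R_\p$ is essentially of finite type over a field.
\item Each $R/\p$ has open regular locus.
\item $\Db(R)$ has no strong generator.
\end{enumerate}
By (2) and \cite{IT19}, every quotient of $R$ has a classical generator. By (1) and \ref{deep}(5), a classical generator of $\Db(R)$ is strong at every prime. So the implication $(2)\Longrightarrow(1)$ of Theorem \ref{main} fails for $R$.

Let $K=\F_2(u,v,c_1,t_1,c_2,t_2,\ldots)$ be a rational function field. For $n\geq1$, define $w_n\in K$ by
\[
u=c_n^2+t_n^2v+t_n^{2n}w_n.
\]
Let $K_n$ be the subfield generated by $v$, $w_n$, all the $c_i$, and the $t_i$ with $i\neq n$. Then $K=K_n(t_n)$. Set $V_n=K_n[t_n]_{(t_n)}$ and $A=\bigcap_nV_n$.

The residue of $u$ in $V_n$ is $c_n^2$. So a nonzero polynomial in the original variables that involves neither $c_n$ nor $t_n$ is a unit of $V_n$. It follows that each nonzero element of $A$ is a unit times a finite product of the $t_n$. For $i\neq j$, the element $t_i+t_j$ is a unit of $A$. Hence $A$ is a principal ideal domain with maximal ideals $(t_n)$, and $A_{(t_n)}=V_n$.

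Let $R$ be the localization of
\[
A[x,y]/(x^2+uy^2+vy^4)
\]
at the multiplicative set $1+(y)$. It is a domain, because $u+vy^2$ is not a square in $K(y)$. Its maximal ideals are $\m_n=(t_n,x,y)$. Put $z=x+c_ny$ and $s=y+t_n$. Then $R_{\m_n}=Q/(W)$, where
\[
Q=K_n[t_n,y,z]_{(t_n,y,z)},\qquad W=z^2+vy^2s^2+w_ny^2t_n^{2n}.
\]
This proves (1), and shows that $\dim(R)=2$.

Differentiating $W$ with respect to $v$ and $w_n$, we see that a singular prime contains $y^2s^2$ and $y^2t_n^{2n}$. It therefore contains $y$. The generic point $(x,y)$ of $V(y)$ is singular, so the regular locus of $R$ is $D(y)$. The quotient $R/(x,y)=A$ is regular. For any other nonzero prime $\p$, the ring $R/(\p+(y))$ is Artinian, so $R/\p$ is semilocal of dimension at most one. This proves (2).

The ideal $I=(z,s,t_n^n)$ of $Q$ is generated by a regular sequence, and $W\in I^2$. Hence the differentials in Tate's resolution \cite{Tate} of $M=Q/I$ over $R_{\m_n}$ have entries in $I$. Thus $\Ext^i_R(M,M)$ is a nonzero free $Q/I$-module for every $i\geq0$. As $Q/I\cong K_n[y]/(y^n)$, we get $y^{n-1}\notin\ca(R)$. This holds for all $n$, so $y\notin\sqrt{\ca(R)}$. Since $R_y$ is regular, Lemma \ref{ca lemma}(1) yields (3).
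\end{example}

\end{document}
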